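\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lr}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\G}{\Gamma}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Trop}{\operatorname{Trop}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sect}[1]{\bigskip\begin{center}\textbf{#1}\end{center}}
\newcommand{\stm}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\pf}{\medskip\noindent\textbf{Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{Frieze varieties of wild acyclic cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{12cm}{\footnotesize\textbf{Abstract.}
The frieze variety of an acyclic valued quiver is the Zariski closure of the orbit of $(1,\dots,1)$ under the Coxeter automorphism. It records all algebraic relations among the values of the preprojective cluster variables. For quivers its dimension is known to be $0$ in finite type, $1$ in tame type and at least $2$ in wild type. We determine the frieze variety of every connected wild valued quiver. It has one or two irreducible components. In a suitable acyclic cluster each is a translate of a subtorus, given by a folding of the translation quiver, and its dimension is the number of classes of that folding. For an alternating orientation it is the linear subspace defined by the coarsest equitable partition which separates sinks from sources. We also find all rational first integrals of the Coxeter automorphism in wild type. Non-constant ones exist if and only if two initial exchange binomials coincide, and otherwise there are rational points with Zariski dense orbit.}
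\end{minipage}
\end{center}

\sect{1. Introduction}

Among the cluster algebras of Fomin and Zelevinsky [FZ], those with an acyclic seed are governed by the representations of a valued quiver $(\G,\Omega)$, see for example [BMRRT], [CC]. Zhu [Z] studied the automorphism $T$ of the cluster algebra which corresponds to the Auslander--Reiten translation. He called the translates $T^k(u_i)$ of the initial variables the preprojective cluster variables, and he computed their denominators. Their values $x_{i,k}$ at $u_1=\dots=u_n=1$ are positive integers, which form the frieze of the quiver [ARS]. The frieze detects the representation type. For quivers, its rows satisfy linear recurrences exactly in the Dynkin and Euclidean cases [ARS], [KSc]. Lee, Li, Mills, Schiffler and Seceleanu [LLMSS] defined the frieze variety as the Zariski closure of the points $(x_{1,k},\dots,x_{n,k})$, $k\ge0$. They proved that its dimension is $0$, $1$ or at least $2$ when the quiver is of finite, tame or wild type respectively. Igusa and Schiffler [IS] allowed other initial values, showed that $T$ permutes the components, and built invariant functions from symmetries. To my knowledge, even the dimension has not been determined for a general wild quiver.

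\medskip

This paper has two aims. The first is to determine the frieze variety of every connected wild valued quiver. Call two vertices $i,j$ equivalent if, for some integer $l$,
\[
x_{i,k}\,x_{i,k+1}=x_{j,k+l}\,x_{j,k+l+1}\qquad\text{for all }k\in\Z .
\]
The ratio $x_{i,k}/x_{j,k+l}$ then alternates between two values $r$ and $r^{-1}$. We prove that these evident relations account for all algebraic relations in the frieze (Theorem 4.5). So the dimension of the frieze variety is the number of equivalence classes, and the variety has at most two components, which are rational. The equivalence relation can be found by a finite computation. For an alternating orientation it is read off from the graph (Corollary 4.6). For instance, the frieze variety of the tree $T_{2,3,7}$ is $\C^{10}$, while that of a wild biregular bipartite graph with alternating orientation is a plane.

The second aim is to decide how far $T$ is from being integrable. We show that in wild type the rational functions fixed by a power of $T$ are generated by ratios of preprojective cluster variables with the same exchange binomial (Corollary 4.7). If there are no such ratios, then some rational points have a Zariski dense orbit.

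\medskip

The idea is the following. In the distant future and in the distant past the term $1$ in the exchange relations is negligible, and $T$ is close to a monomial map, as in the construction of B\"ottcher coordinates. The invariant subvarieties that we meet are homogeneous in both limits. The two limits are joined by an ordered product of wall-crossing automorphisms. We separate this product according to slopes, in the manner of the unique factorization of Kontsevich and Soibelman [KS], and conclude that each factor preserves the subvariety. The use of Perron eigenvectors of the Coxeter transformation goes back to [PT] and [R], and is also the basis of the lower bound in [LLMSS]. The conclusion, that invariant subvarieties come from symmetries, is in the spirit of [MeS].

\medskip

Section 2 recalls friezes and additive functions, and constructs a time function on the translation quiver. Section 3 proves a rigidity theorem for subvarieties which are invariant under a power of $T$. In Section 4 we show that it applies to frieze varieties, and we deduce the main theorem and its corollaries.

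\sect{2. Basics on friezes and additive functions}

Throughout, $(\G,\Omega)$ is a connected valued quiver without oriented cycles, with vertices $1,\dots,n$. Its Cartan matrix has off-diagonal entries $-c_{ij}$, and $d_ic_{ij}=d_jc_{ji}$ for positive integers $d_i$. We assume that it is \emph{wild}, that is, $\G$ is neither Dynkin nor Euclidean.

Let $W=\{1,\dots,n\}\times\Z$. For $w=(i,k)$ put $w[l]=(i,k+l)$, $w^+=w[1]$ and $d_w=d_i$. The set $\{i\}\times\Z$ is the \emph{orbit} $i$. Each arrow $i\to j$ gives arrows $(i,k)\to(j,k)\to(i,k+1)$ in $W$. For an arrow $w\to u$ from the orbit $i$ to the orbit $j$ put $c(w,u)=c_{ij}$. Put $c(w,u)=0$ if there is no arrow $w\to u$. A \emph{frieze} is a function $x:W\to\C^*$ such that
\[
x_wx_{w^+}=1+M_w(x),\qquad\text{where } M_w(x)=\prod_u x_u^{c(w,u)} .
\]
The preprojective cluster variables $X_{(i,k)}=T^k(u_i)$ in $\F=\C(u_1,\dots,u_n)$ satisfy the same relations [Z, proof of Theorem 4.4], and are determined by them. The \emph{unit frieze} is the frieze with $x_{(i,0)}=1$ for all $i$. By the Laurent phenomenon its entries are positive integers.

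A \emph{slice} is a subset $\Sigma\subset W$ which contains exactly one vertex of each orbit, such that its vertices in adjacent orbits are joined by an arrow. If $w$ is a source of $\Sigma$, then replacing $w$ by $w^+$ gives a new slice, the \emph{mutation} of $\Sigma$ at $w$. If a slice $\Sigma'$ is in every orbit at least as late as $\Sigma$, then it is reached from $\Sigma$ by such mutations. For each slice the $X_w$, $w\in\Sigma$, form an acyclic cluster.

Let $\B\subset\F$ be the algebra generated by all $X_w^{\pm1}$. It is a localization of the Laurent polynomial ring in the cluster of any slice, so it is noetherian. Its $\C$-points are the friezes. The automorphism $T$ acts on them by $(Tx)_w=x_{w^+}$. The \emph{frieze variety} $\X(x)$ of a frieze $x$ is the Zariski closure of $\{T^kx\mid k\ge0\}$ in $\Spec\B$. Contracting its ideal to $\C[u_1,\dots,u_n]$ gives the subvariety of $\C^n$ considered in [LLMSS] and [IS]. The components and their dimensions are the same.

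\medskip

Let $E$ be the space of \emph{additive functions}. These are the $f:W\to\R$ with
\[
m_w(f):=f(w)+f(w^+)=\sum_u c(w,u)f(u)\qquad\text{for all }w .
\]
Restriction to a slice identifies $E$ with $\R^n$, and the integer-valued additive functions with $\Z^n$. The shift $(\Phi f)(w)=f(w^+)$ is a Coxeter transformation of the Cartan matrix.

Similarly, let $\TT\cong(\C^*)^n$ be the torus of functions $z:W\to\C^*$ with $z_wz_{w^+}=M_w(z)$ for all $w$. The map $f\mapsto e^f$ identifies $E$ with the set of positive points of $\TT$. For a frieze $x$ and a slice $\Sigma$, let $z_\Sigma(x)\in\TT$ be the point which agrees with $x$ on $\Sigma$.

For a source $w$ of $\Sigma$, let $\pi_w\in E$ be the function which vanishes on $\Sigma\setminus\{w\}$ and has $\pi_w(w)=-1$. Then $\pi_w(w^+)=1$. For $f,g\in E$ put
\[
\langle f,g\rangle=\sum_{w\in\Sigma}d_wf(w)\Big(g(w)-\sum_{u\in\Sigma}c(w,u)g(u)\Big).
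\]

\stm{Lemma 2.1.} (1) The form $\langle\ ,\ \rangle$ is non-degenerate, independent of $\Sigma$ and $\Phi$-invariant. We have $\langle\pi_w,g\rangle=d_wg(w^+)$, so $\pi_w$ is independent of $\Sigma$.

(2) If $\Sigma'$ is the mutation of $\Sigma$ at $w$, then $z_{\Sigma'}(x)=z_\Sigma(x)\,\big(1+M_w(x)^{-1}\big)^{\pi_w}$.

\pf The matrix of the form is triangular with non-zero diagonal. For a source $w$ of $\Sigma$, the terms involving $w$ add up to $-d_wf(w)g(w^+)$. The terms involving $w^+$ for the slice $\Sigma'$ have the same sum, and the other terms are unchanged. This gives (1). For (2), compare the two sides on $\Sigma'$. \epf

\stm{Lemma 2.2.} There is a number $\rho>1$ such that $\rho$ and $\rho^{-1}$ are simple eigenvalues of $\Phi$, and every other eigenvalue has modulus strictly between them. There are everywhere positive $y,y'\in E$ with $\Phi y=\rho y$ and $\Phi y'=\rho^{-1}y'$.

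\pf Ringel [R] proved that a Coxeter transformation of a connected generalized Cartan matrix, neither of finite nor of affine type, has spectral radius $\rho>1$. He also proved that $\rho$ is a simple eigenvalue and that all other eigenvalues have smaller modulus. By Lemma 2.1, $\Phi$ and $\Phi^{-1}$ have the same characteristic polynomial. This gives the first assertion.

Let $A$ be the matrix with entries $c_{ij}$ for $i\to j$ and $0$ elsewhere. Let $A'$ be the matrix with entries $c_{ij}$ for $j\to i$ and $0$ elsewhere. For $q>0$, the equation $\Phi f=qf$ says that $(f(i,0))_i$ is fixed by the irreducible non-negative matrix $(A+qA')/(1+q)$. Its Perron root is at least $1$ for $q=\rho$. It tends to $0$ as $q\to\infty$, because $A'$ is nilpotent. So it equals $1$ for some $q\ge\rho$. This $q$ is an eigenvalue of $\Phi$ with a positive eigenvector, hence $q=\rho$. The argument for $y'$ is the same, with $q\to0$. \epf

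We fix $y$ and $y'$, and define the \emph{time} $t(w)\in\R$ by $y(w)/y'(w)=\rho^{2t(w)}$. Then $t(w^+)=t(w)+1$. For $w$ in the orbit $i$ we have $y(w)=v_i\rho^{t(w)}$ and $y'(w)=v_i\rho^{-t(w)}$, with $v_i>0$ depending only on $i$. Put $\eta=y+y'$. Then
\begin{equation}\tag{2.1}
\frac{m_w(y)}{m_w(y')}=\rho^{2t(w)+1},\qquad m_w(\eta)>0,\qquad m_w(\eta)\to\infty\ \text{ as } |t(w)|\to\infty .
\end{equation}

\stm{Lemma 2.3.} For every arrow $w\to u$ of $W$ we have $t(w)<t(u)<t(w)+1$.

\pf Let the arrow go from the orbit $i$ to the orbit $j$, and put $\delta_{ij}=t(u)-t(w)-\frac12$. Then $\delta_{ji}=-\delta_{ij}$. Put $\theta=\log\rho$, $\mu=2\cosh(\theta/2)$ and $\omega_{ij}=d_ic_{ij}v_iv_j=\omega_{ji}$. Additivity of $y$ and $y'$ gives, for each $i$,
\[
\mu\, d_iv_i^2=\sum_l\omega_{il}\cosh(\theta\delta_{il}),\qquad 0=\sum_l\omega_{il}\sinh(\theta\delta_{il}).
\]
Let $\delta=\delta_{ij}$ be the largest of these numbers, and suppose that $\delta\ge\frac12$. By the second equation,
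\[
\sum_{l:\,\delta_{il}<0}\omega_{il}\sinh(\theta|\delta_{il}|)\ \ge\ \omega_{ij}\sinh(\theta\delta).
\]
Since $\coth$ is decreasing on the positive axis, the same inequality holds with $\cosh$ in place of $\sinh$. Hence $\mu d_iv_i^2\ge2\omega_{ij}\cosh(\theta\delta)$. In the same way $\mu d_jv_j^2\ge2\omega_{ij}\cosh(\theta\delta)$. Multiplying these and taking square roots, we get
\[
\mu\ \ge\ 2\sqrt{c_{ij}c_{ji}}\,\cosh(\theta\delta)\ \ge\ \mu .
\]
So equality holds everywhere. Thus $c_{ij}c_{ji}=1$, all neighbours $l\ne j$ of $i$ have $\delta_{il}=-\delta$, and all neighbours $l\ne i$ of $j$ have $\delta_{jl}=\delta$. By connectedness the same argument applies to every edge. It follows that each vertex has exactly one edge with value $\delta$ and exactly one with value $-\delta$. Then $\G$ is a cycle with trivial valuation, which is not wild. Hence $|\delta_{ij}|<\frac12$ for all edges. \epf

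By Lemma 2.3, for each $s\in\R$ the set
\[
\Sigma_s=\{w\mid s\le t(w)<s+1\}
\]
is a slice, and its vertices of time $s$ are sources. In particular $m_{w'}(\pi_w)=0$ whenever $t(w)=t(w')$.

\stm{Definition 2.4.} A \emph{folding} is an equivalence relation $\sim$ on $W$ which is invariant under $w\mapsto w[\pm1]$ and has the following property. If $w\sim w'$, then $t(w)=t(w')$ and
\[
\sum_{u\in C}c(w,u)=\sum_{u\in C}c(w',u)\qquad\text{for every class }C .
\]
A frieze $x$ is \emph{folded along} $\sim$ if $M_w(x)=M_{w'}(x)$ for all $w\sim w'$ in $\Sigma_0$.

\medskip

A folding is determined by a partition of the finite set $\Sigma_0$.

\stm{Lemma 2.5.} If $x$ is folded along $\sim$, then for all $w\sim w'$ in $W$ we have
\[
M_w(x)=M_{w'}(x)\qquad\text{and}\qquad x_{w^+}/x_{w'^+}=x_{w'}/x_w .
\]

\pf For a given pair, the first equality implies the second. The quotient $M_w(x)/M_{w'}(x)$ is a monomial in ratios $x_u/x_{u'}$ with $u\sim u'$ and $t(w)<t(u)<t(w)+1$. If the lemma holds for all classes with time in this open interval, then the shift inverts each of these ratios, and so it inverts the quotient. In that case the lemma holds for $(w,w')$ if and only if it holds for $(w^+,w'^+)$. Starting from $\Sigma_0$, use induction on the time, upwards and downwards. \epf

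\sect{3. Periodic subvarieties}

Let $\Lr$ be the coordinate ring of $\TT$. Its monomials $z^m$ correspond to the integral linear forms $m$ on $E$. For $f\in E$, the $f$-\emph{degree} of $z^m$ is $m(f)$. For $F\in\Lr$, let $\ini_fF$ be the sum of the terms of largest $f$-degree. For an ideal $I$, let $\ini_fI$ be the ideal generated by these initial forms. Every non-zero $f$-homogeneous element of $\ini_fI$ is the initial form of an element of $I$. We use two standard facts [MS, Chapters 2 and 3].

\begin{enumerate}
\item[(G1)] $\ini_{f+\varepsilon g}I=\ini_g(\ini_fI)$ for all sufficiently small $\varepsilon>0$.
\item[(G2)] $\Trop(I)=\{f\in E\mid\ini_fI\ne\Lr\}$ is a finite union of rational polyhedral cones.
\end{enumerate}

Unless another function is named, degrees and initial forms refer to $\eta$. The \emph{bidegree} of $z^m$ is $(m(y),m(y'))$. Let $\varphi$ be the automorphism $z_w\mapsto z_{w^+}$ of $\Lr$. The $f$-degree of $\varphi(z^m)$ is $m(\Phi f)$. From now on $M_w$ alone denotes the monomial $M_w(z)\in\Lr$.

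Let $R$ be the ring of formal sums $\sum a_mz^m$ which have only finitely many terms of degree above any given bound. Define automorphisms of $R$ by
\[
K_s(z^m)=z^m\prod_{t(w)=s}\big(1+M_w^{-1}\big)^{m(\pi_w)} .
\]
The map $K_s$ fixes the $M_w$ with $t(w)=s$, so its inverse is obtained by negating the exponents. By (2.1) there is $c_1>0$ such that $\deg(K_s^{\pm1}F-F)\le\deg F-c_1$ for all $s$ and all $F$.

\medskip

In this section $\p$ is a prime ideal of $\B$ with $T^N\p=\p$ for some $N\ge1$, and $V$ is the corresponding subvariety. Let $\iota_s:\Lr\to\B$ be the homomorphism sending $z_w$ to $X_w$ for $w\in\Sigma_s$. Put $I_s=\iota_s^{-1}(\p)$. Periodicity gives
\begin{equation}\tag{3.1}
I_{s+N}=\varphi^N(I_s).
\end{equation}
Let $s'$ be slightly larger than $s$. By Lemma 2.1(2), $\iota_{s'}=\iota_sK_s$ on the localization of $\Lr$ at the elements $1+M_w^{-1}$ with $t(w)=s$. These elements are units of $R$. Hence for any $s<s'$,
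\begin{equation}\tag{3.2}
I_sR=K_{s_1}K_{s_2}\cdots K_{s_r}(I_{s'}R),
\end{equation}
where $s_1<\dots<s_r$ are the times of vertices in $[s,s')$. It also follows that $\iota_0^{-1}$ embeds $\B$ in $R$. This embedding sends $\p$ into $I_0R$, and sends each $X_u$ to a series with initial form $z_u$.

\stm{Lemma 3.1.} (1) The ideal $J=\ini_\eta I_s$ does not depend on $s$. It contains the initial form of every element of $I_sR$.

(2) The ideal $J^+=\ini_yI_0$ satisfies $\varphi^NJ^+=J^+$.

(3) $J=\ini_{y'}\ini_yI_0=\ini_y\ini_{y'}I_0$. In particular $J$ is bihomogeneous. Moreover $\varphi^NJ=J$.

\pf Let $f$ be $\eta$ or $y$. All $m_w(f)$ are positive, so $\ini_f(1+M_w^{-1})=1$. Applying $K_s^{\pm1}$ to an element of $\Lr$ and clearing denominators therefore does not change its $f$-initial form. Thus $\ini_fI_s$ is independent of $s$. An element $\sum h_jF_j$ with $h_j\in R$ and $F_j\in I_s$ keeps its initial form if the $h_j$ are truncated at a low enough degree. This proves (1). By (3.1),
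\[
\ini_fI_0=\ini_f(\varphi^{Nk}I_0)=\varphi^{Nk}\big(\ini_{\Phi^{Nk}f}I_0\big)\qquad(k\in\Z).
\]
For $f=y$ this is (2). For $f=\eta$ we have $\Phi^{Nk}\eta=\rho^{Nk}y+\rho^{-Nk}y'$. By (G1), $J=\varphi^{Nk}(\ini_{y'}\ini_yI_0)$ for all large $k$. Comparing $k$ with $k+1$ gives $\varphi^NJ=J$, and hence $J=\ini_{y'}\ini_yI_0$. The other expression is obtained by letting $k\to-\infty$. \epf

For $C>0$, call $I_s$ \emph{$C$-close} if, for every $F\in I_sR$, all homogeneous components of $F$ of degree greater than $\deg F-C$ lie in $J$.

\stm{Lemma 3.2.} For every $C>0$, the ideal $I_{Nk}$ is $C$-close when $|k|$ is large enough.

\pf First we note that it suffices to test the condition on finitely many $F_j\in I_s$ whose initial forms generate $J$. Indeed, let $F\in I_sR$. Cancel its initial form by homogeneous multiples of the $F_j$, and repeat with the remainder. Each degree which occurs is a degree occurring in $F$, lowered by a sum of gaps between degrees occurring in the $F_j$. So only finitely many occur above any bound. We obtain $F=\sum h_jF_j$ with $h_j\in R$ and $\deg(h_jF_j)\le\deg F$, and the condition passes from the $F_j$ to $F$.

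In particular $I_0$ is $c_0$-close for some $c_0>0$. By (3.2), every $I_s$ is $c$-close, where $c=\min(c_0,c_1)$.

Now choose $F_j\in I_0$ such that the $\ini_{y'}\ini_yF_j$ generate $J$. Write $F_j=F_j'+F_j''$ with $F_j'=\ini_yF_j$. For large $k$, the elements $\varphi^{Nk}F_j\in I_{Nk}$ have initial forms generating $\varphi^{Nk}J=J$. The terms of $\varphi^{Nk}F_j'$ have degree within $O(\rho^{-Nk})$ of the top degree. The terms of $\varphi^{Nk}F_j''$ lie below the top degree by at least a fixed positive multiple of $\rho^{Nk}$. Since $I_{Nk}$ is $c$-close, we get $\varphi^{Nk}F_j'\in J$ for large $k$. So the $\varphi^{Nk}F_j$ satisfy the condition with a constant which tends to infinity with $k$. For $k\to-\infty$, exchange $y$ and $y'$. \epf

\stm{Theorem 3.3.} If $J\ne\Lr$, then $I_s=J$ for all $s$.

\pf Write $K_s=1+\sum_{\gamma>0}D_s^\gamma$, where $D_s^\gamma$ lowers degrees by exactly $\gamma$. By (2.1), only finitely many pairs $(s,\gamma)$ with $\gamma$ below a given bound have $D_s^\gamma\ne0$. Also by (2.1), $D_s^\gamma$ lowers bidegrees by
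\[
\frac{\gamma}{1+\rho^{2s+1}}\,\big(\rho^{2s+1},\,1\big).
\]
For fixed $\gamma$, this vector determines $s$.

We claim that every $D_s^\gamma$ maps $J$ into $J$. If not, let $\gamma$ be the least value for which this fails for some $s$. By Lemma 3.2 we can choose $a<b$ such that $I_a$ and $I_b$ are $(\gamma+1)$-close, and such that $[a,b)$ contains all $s$ with $D_s^\gamma\ne0$. Let $\Theta$ be the product in (3.2) which carries $I_bR$ to $I_aR$.

Let $g\in J$ be non-zero and bihomogeneous, and take $F\in I_b$ with initial form $g$. The components of $F$ of degree at least $\deg g-\gamma$ lie in $J$. The same holds for $\Theta F\in I_aR$. Expand $\Theta F$ and consider its component of degree $\deg g-\gamma$. It consists of the terms $D_s^\gamma g$, together with terms in which only operators $D_s^{\gamma'}$ with $\gamma'<\gamma$ are applied to elements of $J$. By the minimality of $\gamma$, the latter terms lie in $J$. Hence
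\[
\sum_sD_s^\gamma g\in J .
\]
The summands have distinct bidegrees, and $J$ is bihomogeneous. So each summand lies in $J$. This contradicts the choice of $\gamma$ and proves the claim.

Let $F\in I_s$. By (3.2) and Lemma 3.2, for any $C$ we can write $F=\Theta F_1$, where $\Theta$ is a product of maps $K_{s'}$, and $F_1\in I_bR$ with $I_b$ $C$-close. By the claim, the components of $F$ of degree greater than $\deg F-C$ lie in $J$. As $C$ is arbitrary, $I_s\subset J$.

Finally let $g_1,\dots,g_r$ be homogeneous generators of $J$. Since $\ini_\eta I_s=J$ and $I_s\subset J$, the ideal $I_s$ contains elements $g_j+\sum_lh_{jl}g_l$ with $\deg h_{jl}<\deg g_j-\deg g_l$. The determinant $\Delta$ of the matrix $1+(h_{jl})$ satisfies $\Delta g_j\in I_s$ for all $j$. Its initial form is $1\notin J$, so $\Delta\notin I_s$. Since $I_s$ is prime, it contains every $g_j$. \epf

\stm{Theorem 3.4.} Suppose that $J\ne\Lr$ and that the positive friezes in $V$ are Zariski dense in $V$. Then there is a folding $\sim$ with the following properties.

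(1) For $w\in\Sigma_0$ and $w'\in W$, we have $w\sim w'$ if and only if $M_w(X)=M_{w'}(X)$ on $V$.

(2) The zero set $Z\subset\TT$ of $I_0$ is stable under the subtorus
\[
S=\{z\in\TT\mid z_w=z_{w'}\text{ for all }w\sim w'\text{ in }\Sigma_0\}.
\]

\pf By Theorem 3.3, $Z$ is the zero set of $J$ and of every $I_s$. For $w,w'\in\Sigma_0$, define $w\sim w'$ to mean $M_w-M_{w'}\in J$. The ideal $J$ is bihomogeneous and contains no monomial. So equivalent vertices give monomials of the same bidegree, and have the same time by (2.1). For a class $C$ put $\pi_C=\sum_{w\in C}\pi_w$.

\emph{Step 1: $Z$ is stable under multiplication by $e^{\R\pi_C}$.} Let $s$ be the time of $C$. Let $p\in Z$ be a positive point at which the monomials $M_w$ of inequivalent vertices take different values. Such points are Zariski dense in $Z$.

A positive point of $Z$ is $z_{\Sigma_s}(x)$ for a positive frieze $x\in V$. By Lemma 2.1(2), the positive part of $Z$ is therefore stable under
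\[
z\longmapsto z\prod_{t(w)=s}\big(1+M_w(z)^{-1}\big)^{\pi_w},
\]
and likewise under the inverse of this map. It is also stable under $e^{r\eta}$ for $r\in\R$, as $J$ is homogeneous. Conjugate the displayed map by $e^{r\eta}$. On the set $p\exp\big(\sum_{t(w)=s}\R\pi_w\big)$, the monomials $M_w$ with $t(w)=s$ are constant. On this set the conjugated map is multiplication by $e^{f(r)}$, where
\[
f(r)=\sum_{t(w)=s}\log\big(1+M_w(p)^{-1}e^{-r\,m_w(\eta)}\big)\,\pi_w .
\]
So $pe^f\in Z$ for all $f$ in the closed subgroup of $E$ generated by the $f(r)$. This subgroup contains the linear span of the derivatives $f'(r)$.

For distinct pairs $(a,m)$ of positive numbers, the derivatives of the functions $r\mapsto\log(1+ae^{-rm})$ are linearly independent. Indeed, in a finite family take a pair with $m$ largest. Its derivative has a pole at $(\log a+\pi\sqrt{-1})/m$, and none of the others has a pole there. Hence the $f'(r)$ span the same space as the $\pi_{C'}$, where $C'$ runs over the classes of time $s$. This proves Step 1 at the points $p$, and by density on all of $Z$.

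\emph{Step 2: the $\pi_C$ form a basis of the space $G$ of additive functions which are constant on the classes in $\Sigma_0$.} By Step 1,
\begin{equation}\tag{3.3}
m_v(\pi_C)=m_{v'}(\pi_C)\qquad\text{whenever }v\sim v' .
\end{equation}
Let $C$ have time $s$, and let $v\in\Sigma_0$. If $t(v)\ge s$, then $\pi_C(v)$ is $-1$ for $v\in C$ and $0$ otherwise. If $t(v)<s$, then $v^+\in\Sigma_s\setminus C$, so $\pi_C(v)=m_v(\pi_C)$. By (3.3) we get $\pi_C\in G$. The matrix of values of the $\pi_C$ on the classes is triangular with diagonal entries $-1$, which proves Step 2. Together with Step 1, this gives (2).

\emph{Step 3: $\sim$ is a folding.} Extend $\sim$ to $W$ by shifting. By (3.3) and Step 2, every $f\in G$ satisfies $f(v^+)=f(v'^+)$ for $v\sim v'$ in $\Sigma_0$. So $\Phi G=G$, and the elements of $G$ are constant on all classes in $W$. By counting dimensions, they take arbitrary values on the classes in any slice $\Sigma_s$. Let $v\sim v'$, and take $f\in G$ whose restriction to $\Sigma_{t(v)}$ is the indicator function of a class. The equality $m_v(f)=m_{v'}(f)$ is then the condition in Definition 2.4.

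It remains to prove (1). If $w\sim w'$ in $\Sigma_0$, then $M_w-M_{w'}\in I_{t(w)}$, which says that $M_w(X)=M_{w'}(X)$ on $V$. Conversely, suppose that $M_w(X)-M_{w'}(X)\in\p$. Expand it in $R$ and take the initial form. As $J$ contains no monomial, we get $M_w-M_{w'}\in J$. Then $t(w')=t(w)$, so $w'\in\Sigma_0$ and $w\sim w'$. \epf

\sect{4. Frieze varieties}

Let $x$ be a positive frieze. Write $z_\Sigma(x)=e^{f_\Sigma}$ with $f_\Sigma\in E$, and put $\varepsilon_w=\log(1+M_w(x)^{-1})>0$. By Lemma 2.1, a mutation at $w$ adds $\varepsilon_w\pi_w$ to $f_\Sigma$. So it strictly increases both $\langle f_\Sigma,y\rangle$ and $\langle f_\Sigma,y'\rangle$.

For $k\in\Z$ put $f_k=f_{\Sigma_k}$ and $g_k=\Phi^kf_k$. Then $e^{g_k}=z_{\Sigma_0}(T^kx)$, and
\begin{equation}\tag{4.1}
g_{k+1}=\Phi\Big(g_k+\sum_{w\in\Sigma_0}\varepsilon_{w[k]}\pi_w\Big).
\end{equation}
Fix $\lambda$ with $1<\lambda<\rho$ which exceeds the moduli of all eigenvalues of $\Phi$ other than $\rho$.

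\stm{Definition 4.1.} A positive frieze is \emph{expanding} if $\rho^{-k}g_k$ converges to a positive multiple of $y$ as $k\to+\infty$. In that case $\varepsilon_{w[k]}=O(e^{-c\rho^k})$ for some $c>0$. By (4.1), $f_k$ then converges to some $f_\infty\in E$, and
\begin{equation}\tag{4.2}
g_k=\Phi^kf_\infty+O(e^{-c'\rho^k})\qquad\text{for some }c'>0 .
\end{equation}
We call an expanding frieze \emph{non-degenerate} if $\langle f_\infty,y\rangle\ne0$.

\medskip

The linear form $\langle\,\cdot\,,y\rangle$ is non-zero, and is multiplied by $\rho^{-1}$ under $\Phi$. So non-degeneracy means that $f_\infty$ has a non-zero component along the eigenvector $y'$.

\stm{Lemma 4.2.} The unit frieze is expanding and non-degenerate. So is every frieze in some non-empty open subset of the space of positive friezes.

\pf Suppose that $\varepsilon_w\le\log2$ whenever $t(w)\ge0$. Then (4.1) gives $g_k=\alpha_\infty\rho^ky+O(\lambda^k)$ for some real $\alpha_\infty$.

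This applies to the unit frieze, whose entries are at least $1$. For the same reason $\alpha_\infty\ge0$. On the initial slice we have $f_\Sigma=0$. So for large $k$ the numbers $\langle f_k,y'\rangle=\rho^{-k}\langle g_k,y'\rangle$ and $\langle f_k,y\rangle$ are positive and increasing. The first fact gives $\alpha_\infty\ne0$, and the second gives non-degeneracy.

For the second assertion, let $E_1$ be the $\Phi$-invariant complement of $\R y$. Choose a norm on it with $\|\Phi h\|\le\lambda\|h\|$, and put
\[
\mathcal O=\{\alpha y+h\mid\alpha>\alpha_0,\ h\in E_1,\ \|h\|<\delta\alpha\}.
\]
Take $\delta$ small and then $\alpha_0$ large. If $g_k\in\mathcal O$, then at each of the $n$ mutations in (4.1) we have $M_{w[k]}(x)\ge1$, so $\varepsilon_{w[k]}\le\log 2$. It follows that $g_{k+1}\in\mathcal O$. If $g_0=\alpha y+h\in\mathcal O$, we get $\alpha_\infty=\alpha+O(1)>0$. The frieze is non-degenerate if moreover $\langle g_0,y\rangle>0$. This holds on a non-empty open part of $\mathcal O$, because $\langle y,y\rangle=0$. \epf

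The next lemma is standard, compare [IS].

\stm{Lemma 4.3.} Let $x$ be a frieze. For every sufficiently divisible $N$, the closure $V$ of $\{T^{Nk}x\mid k\ge0\}$ is irreducible and satisfies $T^NV=V$. Moreover $\X(x)=\bigcup_{0\le j<N}T^jV$.

\pf We have $T\X(x)\subset\X(x)$. Equality holds because $\B$ is noetherian and $T$ is an automorphism. Similarly $T^NV=V$. Let $N$ be such that $T^N$ fixes every component of $\X(x)$, and let $V'$ be a component containing $x$. Then $V\subset V'$. Since $\X(x)=\bigcup_{0\le j<N} T^jV$, we have $V'\subset T^jV$ for some $j$. From $V\subset T^jV$ and $T^NV=V$ we get $V=T^jV$. So $V=V'$. \epf

\stm{Proposition 4.4.} Let $x$ be an expanding frieze. Suppose that $x$ is non-degenerate, or that $\rho^{-1}$ is a Galois conjugate of $\rho$. Then for $V$ as in Lemma 4.3, the ideal $J$ of Section 3 is proper.

\pf Put $p_k=\exp(\Phi^{Nk}f_\infty)\in\TT$ for $k\in\Z$. We first show that all $p_k$ are zeros of $J^+=\ini_yI_0$.

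Choose $F_1,\dots,F_r\in I_0$ whose $y$-initial forms $h_j$ generate $J^+$. After multiplying by monomials, we may assume that the $h_j$ have $y$-degree $0$. The $F_j$ vanish at $e^{g_{Nk}}$, and their other terms have negative $y$-degree. Hence $h_j(e^{g_{Nk}})=O(e^{-c\rho^{Nk}})$ for some $c>0$. For $k\ge0$, a fixed monomial of $y$-degree $0$ takes a value $\exp(O(\lambda^{Nk}))$ at $p_k$. Using (4.2), we get
\[
h_j(p_k)=O(e^{-c''\rho^{Nk}})\qquad\text{for some }c''>0 .
\]
By Lemma 3.1(2), the column vector $h=(h_j)$ satisfies $h=H\,\varphi^N(h)$ for a matrix $H$ whose entries are homogeneous of $y$-degree $0$. Therefore
\[
h(p_0)=H(p_0)H(p_1)\cdots H(p_{k-1})\,h(p_k).
\]
The product of the matrices has norm at most $\exp(O(\lambda^{Nk}))$, and $\lambda<\rho$. Letting $k\to\infty$ gives $h(p_0)=0$. Since $\varphi^NJ^+=J^+$, every $p_k$ with $k\in\Z$ is a zero of $J^+$. In particular $J^+\ne\Lr$.

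By Lemma 3.1(3) we must show that $y'\in\Trop(J^+)$. Suppose first that $\rho^{-1}$ is conjugate to $\rho$. Then an integral linear form which vanishes on $y$ also vanishes on $y'$. So $J^+$ is $y'$-homogeneous, and $J=J^+$.

Suppose now that $x$ is non-degenerate. As $k\to-\infty$, the vector $\rho^{Nk}\Phi^{Nk}f_\infty$ tends to a non-zero multiple $v$ of $y'$. No element of $J^+$ has a single term of largest $v$-degree, since that term would dominate the others at $p_k$. Hence $v\in\Trop(J^+)$. It remains to deal with the sign of $v$.

Let $L$ be the smallest rational subspace of $E$ containing $y'$. It is $\Phi$-invariant. By (G2), $\Trop(J^+)\cap L$ is a finite union of rational cones. A cone containing $v$ must span $L$. So the closure $D$ of the interior of $\Trop(J^+)\cap L$ in $L$ is non-empty. It is $\Phi^N$-invariant by Lemma 3.1(2).

Suppose that $D\ne L$. The codimension one parts of its boundary span finitely many rational hyperplanes of $L$, which $\Phi^N$ permutes. So some non-zero rational linear form on $L$ is an eigenvector of a power $\Phi^{N'}$, $N'\ge1$, necessarily with a rational eigenvalue. By the minimality of $L$, this form does not vanish on $y'$. The eigenvalue is therefore $\rho^{-N'}$. This is impossible, because $\rho^{-N'}$ is an algebraic integer between $0$ and $1$. Hence $D=L$, and $y'\in\Trop(J^+)$. \epf

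For a frieze $x$, write $w\approx w'$ if
\[
x_{w[k]}\,x_{w[k+1]}=x_{w'[k]}\,x_{w'[k+1]}\qquad\text{for all }k\in\Z .
\]
This is the same as $M_{w[k]}(x)=M_{w'[k]}(x)$ for all $k$. We come to the main result.

\stm{Theorem 4.5.} Let $(\G,\Omega)$ be a connected wild valued quiver without oriented cycles, and let $x$ be its unit frieze. Then $\approx$ is a folding, and it is the coarsest folding along which $x$ is folded. Let $d$ be the number of its classes in $\Sigma_0$, and let $Y_+$ and $Y_-$ be the subvarieties of $\Spec\B$ defined by
\[
Y_\pm:\qquad X_w=(x_w/x_{w'})^{\pm1}\,X_{w'}\qquad\text{for all }w\approx w'\text{ in }\Sigma_0 .
\]
Then
\[
\X(x)=Y_+\cup Y_- .
\]
The varieties $Y_\pm$ are irreducible and rational of dimension $d$, and $T$ exchanges them. They coincide if and only if $x_w=x_{w'}$ for all $w\approx w'$.

The same conclusions hold for every non-degenerate expanding frieze $x$. If $\rho^{-1}$ is a Galois conjugate of $\rho$, they hold for every expanding frieze.

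\pf By Lemma 4.2 it suffices to prove the last two assertions. Take $V$ as in Lemma 4.3, with $N$ even. Positive friezes are dense in $V$, and $J$ is proper by Proposition 4.4. Let $\sim$ be the folding given by Theorem 3.4.

Since $x\in V$, it is folded along $\sim$. By Lemma 2.5, any folding along which $x$ is folded is contained in $\approx$. Conversely, let $w\approx w'$. After a shift we may assume that $w\in\Sigma_0$. Then $M_w(X)=M_{w'}(X)$ at all $T^{Nk}x$, hence on $V$. So $w\sim w'$ by Theorem 3.4(1). Thus $\approx$ equals $\sim$.

In the cluster of the slice $\Sigma_0$, each of $Y_\pm$ is a non-empty open part of a translate of the $d$-dimensional torus $S$. By Lemma 2.5, $T^kx$ lies in $Y_+$ for even $k$ and in $Y_-$ for odd $k$. So $V\subset Y_+$. By Theorem 3.4(2), the zero set of $I_0$ contains $z_{\Sigma_0}(x)S$. Hence $V=Y_+$. Now $T^jV$ is irreducible of dimension $d$, and it is contained in $Y_+$ or $Y_-$ according to the parity of $j$. So it is equal to $Y_+$ or $Y_-$, and Lemma 4.3 gives $\X(x)=Y_+\cup Y_-$. The ratios $x_w/x_{w'}$ are positive, so they equal their inverses only when they are $1$. \epf

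For the unit frieze the relation $\approx$ is found by a finite computation. One tests the finitely many partitions of $\Sigma_0$ against Definition 2.4 and takes the coarsest one which passes.

Recall that a partition of the vertices of $\G$ is \emph{equitable} if $\sum_{l\in C}c_{il}=\sum_{l\in C}c_{jl}$ for every cell $C$, whenever $i$ and $j$ lie in the same cell. The orientation is \emph{alternating} if every vertex is a sink or a source.

\stm{Corollary 4.6.} (1) If $\Omega$ is alternating, then the frieze variety in $\C^n$ is the linear subspace
\[
\{u\in\C^n\mid u_i=u_j\text{ whenever }i,j\text{ lie in the same cell}\},
\]
for the coarsest equitable partition in which no cell contains both a sink and a source.

(2) If the only equitable partition of $\G$ is the partition into singletons, then the frieze variety is $\C^n$ for every orientation without oriented cycles.

\pf (1) Let $\mu$ be the Perron root of $(c_{ij})$. For an alternating orientation, the matrix $A+qA'$ in the proof of Lemma 2.2 is conjugate to $\sqrt q\,(c_{ij})$ by a diagonal matrix. This matrix has one value on the sources and one on the sinks. Hence $\rho^{1/2}+\rho^{-1/2}=\mu$. We can normalize $y$ and $y'$ so that $t(i,k)=k$ for sources and $t(i,k)=k+\frac12$ for sinks. Then $\Sigma_0$ is the initial slice, and the foldings are the equitable partitions which separate sinks from sources.

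On $\Sigma_0$ the unit frieze has $M_w(x)=1$ at a source, and $M_w(x)=2^{\sum_lc_{il}}$ at a sink $i$. So it is folded along every folding. All the ratios in Theorem 4.5 are $1$.

(2) A folding induces an equitable partition of the set of orbits. So $d=n$. \epf

Part (2) applies to the tree $T_{2,3,7}$, whose three arms have different lengths. Part (1) shows that the dimension is not governed by the automorphism group. Every wild biregular bipartite graph with alternating orientation has a plane as its frieze variety, whether or not it has automorphisms.

Two components do occur. Take a star with centre $o$ and at least five leaves, with arrows $a\to o\to b$ for two of the leaves. The unit frieze has $x_{(a,0)}=1$, $x_{(b,-1)}=2$ and $(a,0)\approx(b,-1)$. Its frieze variety is a union of two surfaces.

\medskip

We turn to first integrals. Call $w,w'\in W$ \emph{twins} if $c(w,u)=c(w',u)$ for all $u$. Twins have the same time by (2.1), and $T$ inverts the ratio $X_w/X_{w'}$. The orbits $i$ and $j$ contain twins exactly when $c_{il}=c_{jl}$ for all $l$, and either the arrows at $i$ and $j$ point the same way or one of $i,j$ is a sink and the other a source. Since there are no oriented cycles, this says that $i$ and $j$ have the same initial exchange binomial
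\[
\prod_{i\to l}u_l^{c_{il}}+\prod_{l\to i}u_l^{c_{il}} .
\]
Let $d_0$ be the number of distinct binomials among these $n$.

\stm{Corollary 4.7.} The field of elements of $\F$ fixed by some positive power of $T$ is generated by the ratios $X_w/X_{w'}$, where $w,w'\in\Sigma_0$ are twins. It is purely transcendental of degree $n-d_0$, and it is fixed by $T^2$. If $d_0=n$, then $T$ has no non-constant rational first integral, and some positive rational points have a Zariski dense orbit.

\pf Let $T^N\psi=\psi$. Let $x$ be in the open set of Lemma 4.2. Assume that $\psi$ is regular at $x$, and that $M_w(x)\ne M_{w'}(x)$ for all $w,w'\in\Sigma_0$ which are not twins. These friezes are Zariski dense, and there are rational ones among them. For such an $x$ the relation $\approx$ is the twin relation.

The function $\psi$ takes the same value at all $T^{Nk}x$. So it is constant on $Y_+$, by Lemma 4.3 and Theorem 4.5. Thus, in the cluster of $\Sigma_0$, it is constant on a Zariski dense family of cosets of the torus $S$ of the twin relation. It is therefore $S$-invariant, which means that it is a rational function of the twin ratios. Conversely, these ratios are fixed by $T^2$. If $d_0=n$, then $\X(x)=\Spec\B$ for the friezes $x$ just chosen. \epf

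Finally, the relations found in Theorem 4.5 are the only ones that can hold even infinitely often.

\stm{Corollary 4.8.} Let $x$ be the unit frieze and let $P$ be a polynomial in the preprojective cluster variables. If $P(T^kx)=0$ for infinitely many $k\ge0$, then $P$ vanishes on $Y_+$ or on $Y_-$. In particular $P(T^kx)=0$ for all even $k$ or for all odd $k$.

\pf An acyclic cluster algebra is finitely generated [BFZ], and $T$ is an automorphism of its spectrum. Bell's theorem [B] concerns an automorphism of an affine variety in characteristic zero. It says that the set of times at which an orbit meets a closed subvariety is the union of a finite set and finitely many arithmetic progressions. So $P$ vanishes on the orbit along an arithmetic progression. By Lemma 4.3 and Theorem 4.5, the corresponding points are dense in $Y_+$ or in $Y_-$. \epf

\stm{Remark 4.9.} Theorem 4.5 treats the unit frieze of every connected wild valued quiver, but it does not treat all initial values. Section 3 says nothing about periodic subvarieties with $J=\Lr$. I do not know whether such a subvariety can contain a positive frieze.

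\end{document}
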